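\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ped}{Ped}

\begin{document}

\title{Tracial weights on Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce tracial loops in a C$^*$-correspondence and prove that its Cuntz--Pimsner algebra has a non gauge-invariant tracial weight exactly when there is a summable tracial loop. We find all extremal weights of this kind, and we parametrise the tracial weights with a given restriction to the coefficient algebra. For type I coefficients we show that all lower semi-continuous traces are gauge-invariant if and only if all ideals are. No countability is assumed. In particular, an arbitrary topological graph is free if and only if all lower semi-continuous traces on its C$^*$-algebra are gauge-invariant, which contains Schafhauser's conjecture in full generality.
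\end{abstract}

\maketitle

\section*{Introduction}

Pimsner's construction turns a C$^*$-correspondence $X$ over a C$^*$-algebra $A$ into a C$^*$-algebra $\cO_X$ with an action of the circle, the gauge-action. Crossed products by $\mathbb Z$ and the algebras of directed graphs, topological graphs \cite{K1} and topological quivers \cite{MT} all arise in this way. A gauge-invariant tracial state on $\cO_X$ is determined by its restriction to $A$, and the possible restrictions are described by the induced traces of Laca and Neshveyev \cite{LN}. To know all traces one must decide whether there are others, and find them if there are.

For a topological graph $E$, Schafhauser \cite{S} described the gauge-invariant tracial states by measures on the vertex space, and he proposed the following.

\bigskip
\noindent\emph{Conjecture: If $E$ is free, then the gauge-action fixes every tracial state on $C^*(E)$.}
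\bigskip

\noindent Christensen \cite{C} proved this for second countable graphs. He showed that for such graphs a non gauge-invariant tracial weight exists precisely when $E$ has a \emph{summable loop}, and he found all the extremal ones. His proof rests on a version for weights of Neshveyev's description of traces on groupoid algebras \cite{N1}. Countability assumptions in the groupoid theory have since been weakened or removed in \cite{LZ,MiS,N2}, which offers one way of treating larger graphs. A general correspondence, however, does not come with a groupoid.

For general correspondences the closest work is that of Mukohara and Suzuki \cite{MS}. Assuming that $A$ is $\sigma$-unital and that $X$ is faithful, full and countably generated, they describe tracial and KMS weights through a crossed product decomposition. They also give a sufficient condition for automatic gauge-invariance, called tracial proper outerness, which is phrased in terms of W$^*$-completions. The idea of looking for the obstruction in W$^*$-completions appears earlier in the work of Thomsen \cite{Th} and Ursu \cite{U} on crossed products, and we use it too. Traces for partial homeomorphisms twisted by vector bundles are studied in \cite{Ke}.

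\bigskip

In this paper we give a necessary and sufficient condition which is valid for every correspondence with non-degenerate left action. A \emph{tracial loop} is a non-zero tracial weight $\rho$ on $A$ together with an embedding of bimodules $L^2(\rho)\to X^{\otimes n}\otimes_A L^2(\rho)$ for some $n\geq1$. It is \emph{summable} if the traces induced from $\rho$ by the powers $X^{\otimes k}$ stay bounded on each element of the Pedersen ideal. We prove the following for $\cO_X$, for the Toeplitz algebra, and for the relative Cuntz--Pimsner algebras between them.
\begin{itemize}
\item[-] All tracial weights are gauge-invariant if and only if there is no summable tracial loop, and there is a similar criterion for states (Theorem \ref{thmmain}).
\item[-] The extremal non gauge-invariant tracial weights are given by an explicit construction from summable tracial loops (Theorem \ref{thmextremal}).
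\item[-] The tracial weights with a given restriction $\tau$ to $A$, if there are any, are parametrised by sequences of probability measures on $\T$ with values in explicit subalgebras of the centre of $\pi_\tau(A)''$ (Theorem \ref{thmfibre}). For directed graphs compare \cite{CN}.
\item[-] If $A$ is of type I, then all lower semi-continuous traces, densely defined or not, are gauge-invariant if and only if all ideals are (Theorem \ref{thmtypeI}).
\end{itemize}
The last result proves Schafhauser's conjecture for all topological graphs, supplies a converse, and extends both to all correspondences over type I algebras. We also find the exact range of Christensen's criteria. The one for states holds for every graph. The one for weights holds when the vertex space is $\sigma$-compact, but it is false in general, and single loops must then be replaced by measures on loops; see Corollary \ref{corgraph} and Example \ref{exgraph}.

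\section{Preliminaries}

\subsection{Cuntz--Pimsner algebras}
Throughout, $A$ is a C$^*$-algebra and $X$ is a right Hilbert $A$-module with a non-degenerate left action $\varphi$ of $A$ by adjointable operators. We fix a closed ideal $J$ of $A$ contained in $J_X:=\varphi^{-1}(\mathbb K(X))\cap(\ker\varphi)^\perp$, and let $\cO$ be the universal C$^*$-algebra for representations of $X$ that are covariant on $J$; see \cite{K2}. Thus $\cO=\cO_X$ for $J=J_X$, and $\cO$ is the Toeplitz algebra for $J=0$.

We regard $X^0:=A$ and $X^k:=X^{\otimes k}$ as subspaces of $\cO$. The monomials $\xi\eta^*$ with $\xi\in X^k$ and $\eta\in X^l$ span a dense subspace, and $A$ contains an approximate unit for $\cO$. The gauge-action is given by $\gamma_\lambda(\xi\eta^*)=\lambda^{k-l}\xi\eta^*$ for $\lambda\in\T$. We suppress representations from the notation when possible. A representation of $X$ on $\cH$ for which $X\cH$ is total is covariant on $J$, because $a\in J$ and the image of $\varphi(a)$ agree on $X\cH$.

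\subsection{Tracial weights}
A \emph{trace} on a C$^*$-algebra $D$ is a lower semi-continuous weight $\psi:D_+\to[0,\infty]$ with $\psi(x^*x)=\psi(xx^*)$ for all $x$. A \emph{tracial weight} is a densely defined trace. It is \emph{extremal} if it is non-zero and dominates no tracial weights other than its multiples. We use the following standard facts; see \cite[Chapter 6]{D} and \cite[Section 5.6]{P}.

Restriction identifies the tracial weights with the positive tracial functionals on the Pedersen ideal $\Ped(D)$, the smallest dense hereditary ideal. We give them the topology of pointwise convergence on $\Ped(D)$. If $(a_i)$ is a net of positive contractions with $a_ib\to b\in D_+$, then $\psi(b)=\lim_i\psi(a_iba_i)$.

The GNS representation of a tracial weight $\psi$ on $L^2(\psi)$ generates a von Neumann algebra $M_\psi$ with a faithful normal semifinite trace $\bar\psi$ extending $\psi$. Any von Neumann algebra generated by an image of $D$, with a faithful normal semifinite trace extending $\psi$, is canonically isomorphic to $(M_\psi,\bar\psi)$. The tracial weights dominated by $\psi$ are the $\bar\psi(h\,\cdot)$ with $h$ in the centre $Z(M_\psi)$ and $0\leq h\leq1$. Hence $\psi\neq0$ is extremal if and only if $M_\psi$ is a factor.

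The second part of the next lemma is the Krein--Milman argument of \cite[Section 6]{C}.

\begin{lemma}\label{lemcap}
Let $D$ be a C$^*$-algebra.
\begin{enumerate}
\item A set $\mathcal S$ of tracial weights is relatively compact if the elements $b\in D_+$ with $\sup_{\psi\in\mathcal S}\psi(b)<\infty$ generate $D$ as a closed ideal.
\item Let either $\ell(\psi)=\|\psi\|$, or $\ell(\psi)=\psi(h)$ for a fixed full element $h\in D_+$. Let $b\in\Ped(D)$. If some tracial weight satisfies $\ell(\psi)<\infty$ and $\psi(b)\neq0$, then so does some extremal tracial weight.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements in (1) span a dense hereditary ideal, which therefore contains $\Ped(D)$. Now Tychonoff's theorem applies.

The function $\ell$ is additive, and it is positive on non-zero weights. It is lower semi-continuous, being a supremum of evaluations at elements of $\Ped(D)_+$. By (1) the convex set $\{\ell\leq1\}$ is compact, so it has an extreme point $\psi$ with $\psi(b)\neq0$. Then $\ell(\psi)=1$. A decomposition $\psi=\psi_1+\psi_2$ into non-zero tracial weights writes $\psi$ as a convex combination of the $\psi_i/\ell(\psi_i)$, so each $\psi_i$ is a multiple of $\psi$.
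\end{proof}

\subsection{Induced traces}
Let $\rho$ be a tracial weight on $A$, and put
$$
H_k=H_k(\rho):=X^k\otimes_AL^2(\rho),\qquad k\geq0 .
$$
This Hilbert space is a left $A$-module and a normal right $M_\rho$-module, and $H_0=L^2(\rho)$. \emph{Bimodule maps} are bounded maps which respect both actions.

For a normal right $M_\rho$-module $H$, the commutant of the right action has a canonical faithful normal semifinite trace $\Tr_H(y)=\sum_i\bar\rho(v_i^*yv_i)$. Here $v_i:H_0\to H$ are any right linear partial isometries with $\sum_iv_iv_i^*=1$. These traces are compatible with passing to submodules. We define traces $T_k\rho$ on $A$ by
$$
T_k\rho(a):=\Tr_{H_k}(a),\qquad a\in A_+ .
$$
They are the induced traces of \cite{LN}.

Given a non-degenerate representation of $X$ on a Hilbert space $\cH$, let $N$ be the von Neumann algebra it generates, let $\cX_k$ be the closure of the image of $X^k$, and put $M:=\cX_0$. Closures in von Neumann algebras are always $\sigma$-weak. Then $\cX_k\cX_l$ spans a dense subspace of $\cX_{k+l}$, we have $\cX_k^*\cX_l\subseteq\cX_{l-k}$ for $k\leq l$, and $N$ is the closed span of the sets $\cX_k\cX_l^*$.

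A closed subspace $Y\subseteq N$ with $YY^*Y\subseteq Y$ is stable under polar decomposition. By Zorn's lemma it contains a family of partial isometries whose range projections are orthogonal and sum to the left support of $Y$. We call such a family a \emph{basis} of $Y$. The same holds for initial projections and the right support.

\begin{lemma}\label{lemident}
Suppose that $L^2(\rho)$ is contained in $\cH$ as a left $A$-module, and let $z\in Z(M)$ be its central support, so that $zM=M_\rho$. Identify $H_k$ with the closed span of $\cX_kH_0$. Then restriction to $H_0$ is a $\sigma$-weakly continuous isometry of $\cX_kz$ onto the bounded right linear maps $H_0\to H_k$. It carries $\cX_kz\cap M'$ onto the bimodule maps.
\end{lemma}

\begin{proof}
The maps $\omega\mapsto\xi\otimes\omega$ are right linear, so all the restrictions are. Restriction is isometric because $x^*x\in zM$ for $x\in\cX_kz$, and $zM$ acts faithfully on $H_0$. Let $(v_i)$ be a basis of $\cX_kz$. A right linear map $S:H_0\to H_k$ equals $\sum_iv_i(v_i^*S)$ with $v_i^*S\in M_\rho$, which gives surjectivity. The last statement follows by applying injectivity to $ax-xa$ for $a\in A$.
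\end{proof}

For a tracial weight $\psi$ on $\cO$ we take $\cH=L^2(\psi)$, $N=M_\psi$ and $\Tr=\bar\psi$, unless we say otherwise. The restriction $\tau=\psi|_A$ is a tracial weight, and $(M,\Tr)=(M_\tau,\bar\tau)$. For a projection $z\in Z(M)$ put $\tau_z:=\Tr(z\,\cdot)|_A$. Lemma \ref{lemident} applies to $L^2(\tau_z)=L^2(zM)\subseteq L^2(N)$, and a basis $(v_i)$ of $\cX_kz$ gives
\begin{equation}\label{eqsub}
T_k\tau_z(a)=\sum_i\Tr(v_i^*av_i)=\sum_i\Tr(a^{1/2}v_iv_i^*a^{1/2})\leq\tau(a),\qquad a\in A_+ .
\end{equation}

\section{The cyclic part of a representation}\label{seccyclic}

In this section we fix a non-degenerate representation of $X$ and a faithful normal semifinite trace $\Tr$ on $N$. We will isolate a corner of $N$ in which $X$ becomes an invertible bimodule. For the sake of Theorem \ref{thmtypeI} we do not assume that $\Tr$ is semifinite on $M$.

Let $q\in Z(M)$ be the supremum of the supports of the positive elements of $M$ of finite trace. Compressing by $q$ and applying the trace preserving conditional expectation $qNq\to qM$, we obtain a normal contractive $M$-bimodule map $P:N\to qM$. It is characterised by
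$$
\Tr(aP(x))=\Tr(ax)\quad\text{for $x\in N$ and all trace class $a\in M$.}
$$
For $n\geq1$ put $\cR_n:=q\cX_n\cap M'$.

\begin{lemma}\label{lemunitary}
There is a partial isometry $u_n\in\cR_n$ such that $z_n:=u_n^*u_n=u_nu_n^*$ lies in $Z(M)$ and $\cR_n=u_nZ(M)$.
\end{lemma}

\begin{proof}
Let $u\in\cR_n$ be a partial isometry. Then $z=u^*u\in qZ(M)$, and $u=uz=zu$, so $uu^*\leq z$. If $a\in M_+$ has finite trace, then
$$
\Tr(a^{1/2}uu^*a^{1/2})=\Tr(u^*au)=\Tr(a^{1/2}za^{1/2}) .
$$
Hence $(z-uu^*)a^{1/2}=0$ for all such $a$, and so $uu^*=z$.

Let $u_n$ be the sum of a maximal family of non-zero partial isometries in $\cR_n$ with orthogonal supports. For $x\in\cR_n$, maximality and polar decomposition give $x(1-z_n)=0$. Thus $x=u_n(u_n^*x)$ with $u_n^*x\in Z(M)$.
\end{proof}

Since $u_n^j\in\cR_{jn}$ we have $z_n\leq z_{jn}$. The projections $z_{n!}$ therefore increase to
$$
e:=\bigvee_{n\geq1}z_n\in Z(M),
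$$
which we call the \emph{cyclic projection}. Put
$$
Y_k:=e\cX_k,\qquad R:=eNe\cap M',\qquad \cZ_k:=Y_k\cap Z(eNe),\qquad k\geq0 .
$$

\begin{prop}\label{propstructure}
\begin{enumerate}
\item We have $Y_kY_k^*\subseteq eM$, and both supports of $Y_k$ equal $e$. The algebra $eNe$ is the closed span of the spaces $Y_k$ and $Y_k^*$.
\item For each $y\in R$ there is a unique $\Theta(y)\in eNe$ with $yx=x\Theta(y)$ for all $x\in Y_1$. The map $\Theta$ is a unital $*$-endomorphism of $R$ which preserves $Z(eM)$, and its fixed point algebra is $Z(eNe)$.
\item The space $\cZ_{n^2}$ contains a partial isometry with support $z_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x,x'\in\cX_k$ and $n\geq k$. Then $a=(x^*u_n)^*(x'^*u_n)\in M$, so
$$
z_nxx'^*z_n=u_nau_n^*=az_n\in M .
$$
Letting $n$ run through the factorials gives $Y_kY_k^*\subseteq eM$. A vector annihilated by $\cX_k^*$ is annihilated by $u_n^*$ for all $n\geq k$, and hence by $e$. So the left support of $Y_k$ is $e$.

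Let $e'\in Z(M)$ be the right support of $Y_1$. If $x\in Y_1$ and $a\in M_+$ has finite trace, then $x^*ax\in M_+$ has finite trace, so $ax(1-q)=0$. As $x=qx$, it follows that $x(1-q)=0$. Thus $e'\leq q$.

Choose partial isometries $v_i\in Y_1$ whose initial projections are orthogonal with sum $e'$, and put
$$
\Theta(y):=\sum_iv_i^*yv_i\in e'Ne',\qquad y\in R .
$$
For $x\in Y_1$ the elements $xv_i^*$ lie in $M$ and commute with $y$, so $x\Theta(y)=yx$. This identity determines $\Theta(y)$ within $e'Ne'$, and it follows that $\Theta$ is a $*$-homomorphism. For $a\in M$ we have $xa\Theta(y)=yxa=x\Theta(y)a$, so $\Theta(y)\in M'$. The formula for $\Theta$ now shows that $\Theta(Z(eM))\subseteq Z(M)$ and $\Theta(\cR_n)\subseteq\cR_n$.

In particular $\Theta(z_n)=\Theta(u_n)^*\Theta(u_n)\leq z_n$. Hence $z_nx=x\Theta(z_n)=z_nxe$ for all $x\in Y_1$ and all $n$, which gives $e'\leq e$. Therefore $\Theta$ maps $R$ into $R$, the space $Y_k$ is the closed span of products of $k$ elements of $Y_1$ when $k\geq1$, and
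\begin{equation}\label{eqtheta}
yx=x\Theta^k(y),\qquad y\in R,\ x\in Y_k .
\end{equation}
Taking $x=u_n$ and $y=z_n$ gives $z_n\leq\Theta^n(z_n)\leq\Theta(z_n)\leq z_n$. So $\Theta(z_n)=z_n$ for all $n$, and $e'=\Theta(e)=e$. By induction every $Y_k$ has right support $e$.

The algebra $eNe$ is the closed span of the sets $Y_kY_l^*$, and $Y_kY_l^*\subseteq Y_{k-l}$ for $k\geq l$. This finishes (1). An element $y\in R$ is fixed by $\Theta$ if and only if $y$ and $y^*$ commute with $Y_1$. By (1) this means that $y$ is central in $eNe$, which proves (2).

Finally, \eqref{eqtheta} with $x=y=u_n$ gives $\Theta^n(u_n)=u_n$. The elements $\Theta^j(u_n)$ are unitaries in $z_nNz_n$, and they commute because they lie in $u_nZ(M)$. So $u_n\Theta(u_n)\cdots\Theta^{n-1}(u_n)\in Y_{n^2}$ is fixed by $\Theta$, which proves (3).
\end{proof}

The next result shows that the cyclic corner accounts for all values of $\Tr$ in non-zero degrees.

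\begin{prop}\label{propfourier}
For each $k\geq1$ there is a unique $c_k\in\cX_k$ with $P(x)=c_k^*x$ for all $x\in\cX_k$. It is a contraction and belongs to $\cZ_k$.
\end{prop}

\begin{proof}
Uniqueness is clear. Let $(v_i)$ be a basis of $\cX_k$. The finite partial sums $s$ of $\sum_iv_iP(v_i)^*$ satisfy $s^*s=P(s)$, so they are contractions. The sum therefore converges strongly to a contraction $c=c_k\in\cX_k$, and $c^*x=\sum_iP(v_iv_i^*x)=P(x)$ for $x\in\cX_k$.

For $a\in M$ the identity $P(ax)=aP(x)$ and uniqueness give $a^*c=ca^*$. Also $c=cq$. Hence $c\in\cR_k\subseteq Y_k\cap R$.

Let $x,x'\in Y_1$ and $b\in Y_k$, and let $a\in M$ be of trace class. Then $x'ax^*$ is a trace class element of $M$, so
$$
\Tr(ax^*bx')=\Tr(x'ax^*b)=\Tr(x'ax^*P(b))=\Tr(ax^*P(b)x') .
$$
As $x^*P(b)x'\in eM$, this says that $P(x^*bx')=x^*P(b)x'$. Since $x^*bx'\in\cX_k$, we get $c^*x^*bx'=x^*c^*bx'$. The products $bx'$ span a dense subspace of $Y_{k+1}$, whose left support is $e$. Thus $c^*x^*=x^*c^*$ for all $x\in Y_1$, and so $\Theta(c)=c$.
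\end{proof}

\begin{prop}\label{propfactor}
Assume that $N$ is a factor and $e\neq0$. Then $e\in\cX_m$ for some $m\geq1$, and $Z(eM)$ is finite dimensional. If $M$ is of type I, then so is $N$.
\end{prop}

\begin{proof}
We have $Z(eNe)=\C e$, so the first claim follows from Proposition \ref{propstructure}(3). By \eqref{eqtheta} with $x=e$ we get $\Theta^m=\mathrm{id}$. For a non-zero projection $p\in Z(eM)$ the element $\sum_{j=0}^{m-1}\Theta^j(p)$ is then a multiple of $e$. It dominates $p$, so it dominates $e$. Hence $Z(eM)$ contains at most $m$ mutually orthogonal non-zero projections.

We have $Y_{k+m}=e^*Y_{k+m}\subseteq Y_k$, and $Y_k^*=Y_k^*e\subseteq Y_{jm-k}$ when $jm\geq k$. So $eNe$ is the closed span of $Y_0,\dots,Y_{m-1}$. If $M$ is of type I, then $eM$ has a minimal projection $p$. For $x,x'\in pY_kp$ both $x^*x'$ and $xx'^*$ lie in $pMp=\C p$, so $\dim pY_kp\leq1$. Thus $\dim pNp\leq m$, and $N$ has a minimal projection.
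\end{proof}

\section{Extensions of a tracial weight}

Let $\tau$ be a tracial weight on $A$, and let $\cF_\tau$ be the set of tracial weights on $\cO$ which restrict to $\tau$. We assume in this section that $\cF_\tau\neq\emptyset$. When this happens is the question treated in \cite{LN,S,C,MS}, and we will not need the answer. The set $\cF_\tau$ is convex and globally gauge-invariant, and it is compact by Lemma \ref{lemcap}(1).

For $\psi\in\cF_\tau$ we apply Section \ref{seccyclic} to $N=M_\psi$. Here $q=1$ and $P$ preserves the trace. Lemma \ref{lemident} identifies $\cX_k$ with the space of bounded right linear maps $H_0(\tau)\to H_k(\tau)$. The products $\cX_k\times\cX_l\to\cX_{k+l}$ and $\cX_k^*\times\cX_{k+l}\to\cX_l$ are separately continuous, so they are determined by their values on the spaces $X^k$. By Proposition \ref{propstructure}(2), $\cZ_k$ consists of the elements of $Y_k$ which commute with $M$ and with $Y_1$. Therefore \emph{the spaces $\cX_k$, $\cR_k$ and $\cZ_k$, their products, and the projection $e$ depend only on $X$ and $\tau$}.

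The map $P$ and the elements $c_k$ do depend on $\psi$, and we write them $P^\psi$ and $c_k^\psi$. Put $c_0^\psi=1$. For $a\in\Ped(A)_+$, $\xi\in X^k$ and $\eta\in X^l$ with $k\geq l$ we have
\begin{equation}\label{eqformula}
\psi(\xi a)=\bar\tau\big((c_k^\psi)^*\xi a\big),\qquad
\psi(a\xi\eta^*a)=\psi(\eta^*a^2\xi)=\bar\tau\big((c_{k-l}^\psi)^*\eta^*a^2\xi\big).
\end{equation}
The bounded functionals $\psi(a\cdot a)$ determine $\psi$. So $\psi$ is determined by the sequence $(c_k^\psi)$, and it is gauge-invariant if and only if $c_k^\psi=0$ for all $k\geq1$.

We next split $e$ according to periods. The spaces $\cZ_k$ lie in an abelian algebra, and they satisfy $\cZ_k\cZ_l\subseteq\cZ_{k+l}$ and $\cZ_k^*\cZ_{k+l}\subseteq\cZ_l$. As in Lemma \ref{lemunitary}, for $k\geq1$ we have $\cZ_k=w_k'\cZ_0$ for a partial isometry $w_k'$, whose support we call $g_k\in\cZ_0$. Then $g_k\leq g_{jk}$ and $g_kg_{k+l}\leq g_l$, so $g_kg_l=g_{\gcd(k,l)}$ by Euclid's algorithm. Put
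$$
f_n:=g_n\prod_{d\mid n,\ d<n}(1-g_d),\qquad w_n:=f_nw_n',\qquad C_n:=f_n\cZ_0\subseteq Z(M_\tau).
$$
The projections $f_n$ are mutually orthogonal and $g_k=\sum_{n\mid k}f_n$. By Proposition \ref{propstructure}(3) we have $\sum_nf_n=e$. The element $w_n\in\cZ_n$ is a central unitary in $f_nNf_n$.

Let $\mathcal M(C_n)$ be the set of unital positive linear maps $C(\T)\to C_n$, with the topology of pointwise $\sigma$-weak convergence. It is a single point if $C_n=0$. Let $\zeta\in C(\T)$ be the identity function.

\begin{thm}\label{thmfibre}
The formula $\Lambda_n^\psi(g):=P^\psi(g(w_n))$, $g\in C(\T)$, defines an affine homeomorphism
$$
\cF_\tau\longrightarrow\prod_{n\geq1}\mathcal M(C_n),\qquad\psi\mapsto(\Lambda_n^\psi)_{n\geq1} .
$$
Replacing $\psi$ by $\psi\circ\gamma_\lambda$ multiplies $\Lambda_n^\psi(\zeta^j)$ by $\lambda^{nj}$.
\end{thm}

\begin{proof}
For $j\geq1$ we have $\Lambda_n^\psi(\zeta^j)=(c_{nj}^\psi)^*w_n^j$, which lies in $C_n$ by Proposition \ref{propfourier}. So $\Lambda_n^\psi\in\mathcal M(C_n)$. Since $c_k^\psi\in\cZ_k$ is supported by $g_k=\sum_{n\mid k}f_n$, we can recover it as
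$$
c_k^\psi=\sum_{n\mid k}w_n^{k/n}\Lambda_n^\psi(\zeta^{k/n})^* .
$$
Thus the map is injective. The normal functionals $x\mapsto\bar\tau(a\xi^*x)$ separate the points of $\cX_k$, so they define the $\sigma$-weak topology on its unit ball. By \eqref{eqformula} the map $\psi\mapsto c_k^\psi$ is therefore affine and continuous, and replacing $\psi$ by $\psi\circ\gamma_\lambda$ multiplies $(c_k^\psi)^*$ by $\lambda^k$. As $\cF_\tau$ is compact, it only remains to show that the image is dense.

By the Markov--Kakutani theorem $\cF_\tau$ contains a gauge-invariant weight $\psi_0$. Let $N$, $\Tr$ and $P$ be those of $\psi_0$. Then $\gamma$ extends to a trace preserving action on $N$ which fixes $M$ pointwise, and $P\circ\gamma_\lambda=P$. Let $\bar e$ be the central support of $e$ in $N$. Multiplication by $e$ is an equivariant isomorphism $Z(N)\bar e\to Z(eNe)$.

Given $(\Lambda_n)\in\prod_n\mathcal M(C_n)$ and $m\geq1$, put
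$$
h:=\sum_{n\leq m}\ \sum_{0<|j|<m}\Big(1-\frac{|j|}m\Big)\Lambda_n(\zeta^j)w_n^{-j}\in Z(eNe).
$$
Let $\chi$ be a character of $Z(eNe)$. If $\chi(f_n)=1$ for some $n\leq m$, then $\chi(e+h)$ is the integral of a translate of the Fej\'er kernel against the probability measure $\chi\circ\Lambda_n$. Otherwise $\chi(e+h)=1$. Hence $e+h\geq0$.

Let $\tilde h\in Z(N)\bar e$ satisfy $e\tilde h=h$. Then $1+\tilde h\geq0$. Moreover $P(\tilde h)=0$, because $\tilde h$ is a finite sum of elements that are homogeneous of non-zero degree. So $\psi:=\Tr((1+\tilde h)\,\cdot)$ belongs to $\cF_\tau$. By \eqref{eqformula} and normality, $(c_k^\psi)^*x=P((1+\tilde h)x)$ for all $x\in\cX_k$. Taking $x=w_n^j$ with $n\leq m$ and $1\leq j<m$ gives
$$
\Lambda_n^\psi(\zeta^j)=P(hw_n^j)=\Big(1-\frac jm\Big)\Lambda_n(\zeta^j).
$$
As $m\to\infty$ these points of the image converge to $(\Lambda_n)$.
\end{proof}

Since $\sum_nf_n=e$, the theorem and Lemma \ref{lemident} give the following.

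\begin{cor}\label{corunique}
The following are equivalent: $\cF_\tau$ is a single point; every element of $\cF_\tau$ is gauge-invariant; $e=0$; there is no non-zero bimodule map $H_0(\tau)\to H_n(\tau)$ for any $n\geq1$.
\end{cor}

\section{Loops in C$^*$-correspondences}

We now construct non gauge-invariant weights from data on $A$ alone. The following definition is modelled on the summable loops of \cite{C}.

\begin{defn}
A \emph{tracial loop} of length $n\geq1$ is a pair $(\rho,V)$, where $\rho$ is a non-zero tracial weight on $A$ and $V:H_0(\rho)\to H_n(\rho)$ is an isometric bimodule map. We say that it is \emph{based} at $\rho$, and we call it
\begin{enumerate}
\item[(a)] \emph{summable} if $\sup_kT_k\rho(a)<\infty$ for every $a\in\Ped(A)_+$,
\item[(b)] \emph{bounded} if $\sup_k\|T_k\rho\|<\infty$,
\item[(c)] \emph{primitive} if $\rho$ is extremal and no shorter tracial loop is based at $\rho$.
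\end{enumerate}
\end{defn}

Let $(\rho,V)$ be a tracial loop of length $n$. The maps $V_k:=1\otimes V:H_k\to H_{k+n}$ are isometric bimodule maps, and we use them to form
$$
K:=\bigoplus_{j=0}^{n-1}\ \varinjlim_m H_{j+mn}.
$$
We regard each $H_k$ as a subspace of $K$, with projection $Q_k$. Thus $H_k\subseteq H_{k+n}$, and $\sum_{k=m}^{m+n-1}Q_k$ increases to $1$ as $m\to\infty$.

For $\xi\in X$ the creation operators $H_k\ni\omega\mapsto\xi\otimes\omega\in H_{k+1}$ commute with the maps $V_k$. Together with the left action of $A$ they define a representation of $X$ on $K$, and $XK$ is total. We therefore get a representation $\Pi$ of $\cO$ on $K$ which commutes with the right action of $M_\rho$. Define a trace on $\cO$ by
$$
\psi_{\rho,V}:=\Tr_K\circ\,\Pi .
$$
Since each $Q_k$ commutes with $A$, we have
\begin{equation}\label{eqrestr}
\psi_{\rho,V}(a)=\sup_m\sum_{k=m}^{m+n-1}T_k\rho(a),\qquad a\in A_+ .
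\end{equation}
For $\lambda\in\T$, multiplication by $\lambda^k$ on $H_k$ defines a right linear unitary from the space $K$ of $(\rho,V)$ to that of $(\rho,\lambda^nV)$. It shows that
\begin{equation}\label{eqrotate}
\psi_{\rho,V}=\psi_{\rho,\lambda^nV}\circ\gamma_\lambda .
\end{equation}

\begin{prop}\label{proploop}
The trace $\psi_{\rho,V}$ is a tracial weight if and only if $(\rho,V)$ is summable, and it is bounded if and only if $(\rho,V)$ is bounded. When $(\rho,V)$ is summable, $\psi_{\rho,V}$ is not gauge-invariant.
\end{prop}

\begin{proof}
The first statement follows from \eqref{eqrestr}, because $A$ contains an approximate unit for $\cO$.

Apply Lemma \ref{lemident} to $H_0\subseteq K$. It gives a contraction $u\in\cX_n$ which restricts to $V$, and so $u$ fixes $H_0\subseteq K$ pointwise. By the mean ergodic theorem, $\frac1m\sum_{j=1}^mu^j$ converges strongly to a projection $F\geq Q_0$.

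Choose $a\in\Ped(A)_+$ with $\rho(a)>0$. If the loop is summable, then $\Tr_K(a\,\cdot)$ is a bounded normal functional. If $\psi_{\rho,V}$ were gauge-invariant, this functional would vanish on $\cX_k$ for all $k\geq1$. It would then vanish on the positive powers of $u$, and hence on $F$. But $\Tr_K(aF)\geq\Tr_K(aQ_0)=\rho(a)>0$.
\end{proof}

\section{Extremal tracial weights}

\begin{prop}\label{propextremal}
Let $(\rho,V)$ be a primitive summable tracial loop of length $n$. Then $\psi_{\rho,V}$ is extremal, and every bimodule map $H_0\to H_n$ is a multiple of $V$.
\end{prop}

\begin{proof}
We apply Section \ref{seccyclic} to $N=\Pi(\cO)''$ and $\Tr_K$, for which $q=1$. The central support $z$ of $H_0$ is minimal in $Z(M)$, since $zM=M_\rho$ is a factor. By Lemmas \ref{lemident} and \ref{lemunitary}, for $k\geq1$ the space $D_k$ of bimodule maps $H_0\to H_k$ is $z\cR_k=\C zu_k$. This gives the last statement.

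By primitivity $D_k=0$ for $0<k<n$. If $k>n$ and $D_k\neq0$, then $zu_n^*u_k$ is a non-zero element of $z\cR_{k-n}$. Hence $D_k=0$ unless $n\mid k$, in which case $D_k$ is spanned by the inclusion $H_0\subseteq H_k$.

If $y\in Z(N)$, then $Q_ky|_{H_0}\in D_k$ for every $k\geq1$. So $y$ acts on $H_0$ as a scalar. Since $NH_0$ is total in $K$, the element $y$ is a scalar. Thus $N$ is a factor.
\end{proof}

\begin{prop}\label{propconverse}
Let $\psi$ be an extremal tracial weight on $\cO$ with restriction $\tau$, and let $z\leq e$ be a minimal projection of $Z(M)$. Then there is a primitive summable tracial loop $(\tau_z,V)$ such that $\psi$ is a multiple of $\psi_{\tau_z,V}$.
\end{prop}

\begin{proof}
Let $n$ be least with $z\cR_n\neq0$, and put $u=zu_n$, a unitary in $zNz$. By Proposition \ref{propfactor} we have $z\in z\cR_m$ for some $m\geq1$. So $u^m$ and $z$ both lie in the one dimensional space $z\cR_{mn}$, and $u$ has finite spectrum. After multiplying $u$ by a scalar, we may assume that $ug=g$ for a non-zero projection $g\in zNz$.

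We realise the spaces $H_k=H_k(\tau_z)$ inside $L^2(N)$ and put $V=u|_{H_0}$. By Lemma \ref{lemident} and \eqref{eqsub}, $(\tau_z,V)$ is a primitive summable tracial loop. Since $u$ commutes with $M$, the map $V_k$ is right multiplication by $u$.

Let $W_k:H_k\to L^2(N)$ be right multiplication by $g$. Then $W_0\neq0$ and $W_{k+n}V_k=W_k$, so these maps define a non-zero bounded operator $W:K\to L^2(N)$. Clearly $W\Pi(b)=bW$ for $b\in A\cup X$. For $\xi,\eta\in X$ and $\omega\in K$ we get
$$
W\Pi(\xi)^*\Pi(\eta)\omega=\xi^*\eta W\omega=\xi^*W\Pi(\eta)\omega .
$$
As $XK$ is total, $W$ intertwines $\Pi$ with the GNS representation of $\psi$. Both are factor representations, by Proposition \ref{propextremal}, so they are quasi-equivalent. The normal semifinite trace on a factor is unique up to a scalar, and hence $\psi$ and $\psi_{\tau_z,V}$ are proportional.
\end{proof}

\begin{thm}\label{thmextremal}
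The extremal tracial weights on $\cO$ which are not gauge-invariant are exactly the weights $\psi_{\rho,V}$ with $(\rho,V)$ a primitive summable tracial loop. Those with a given base $\rho$ form one orbit of the gauge-action. The orbits belonging to $\rho$ and $\rho'$ agree up to a positive scalar if and only if $\rho'\leq C\,T_k\rho$ for some $C>0$ and $k\geq0$.
\end{thm}

\begin{proof}
The weights $\psi_{\rho,V}$ have the stated properties by Propositions \ref{proploop} and \ref{propextremal}. Conversely, let $\psi$ be extremal and not gauge-invariant. Then $e\neq0$ by Corollary \ref{corunique}, and $Z(eM)$ has a minimal projection by Proposition \ref{propfactor}. So Proposition \ref{propconverse} applies, and the scalar can be absorbed into $\rho$. The second statement follows from Proposition \ref{propextremal} and \eqref{eqrotate}.

For the last statement put $\tau=\psi_{\rho,V}|_A$ and realise $N$ on $K$. Each of the two conditions implies, by \eqref{eqrestr}, that $\rho'$ is dominated by a multiple of $\tau$. As $\rho'$ is extremal, it is then a multiple of $\tau_z$ for a minimal projection $z\in Z(M)$. We show that both conditions follow from this.

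Choose $k$ with $zQ_k\neq0$. Then $\Tr_K(zQ_k\,\cdot)$ is a non-zero normal semifinite trace on the factor $zM$. On $A$ it is therefore a positive multiple of $\rho'$, and it is dominated by $T_k\rho$. Next, the tracial loop based at $\rho'$ gives $z\leq e$ by Lemma \ref{lemident}. By Proposition \ref{propconverse}, $\psi_{\rho,V}$ is then a multiple of a weight in the orbit belonging to $\rho'$.
\end{proof}

\section{Gauge-invariant tracial weights}

We can now prove the general criterion. Notice that it does not involve the ideal $J$.

\begin{thm}\label{thmmain}
Let $X$ be a C$^*$-correspondence over a C$^*$-algebra $A$.
\begin{enumerate}
\item All tracial weights on $\cO$ are gauge-invariant if and only if $X$ has no summable tracial loop.
\item All tracial states on $\cO$ are gauge-invariant if and only if $X$ has no bounded tracial loop.
\end{enumerate}
In (2) it suffices to consider primitive loops. The same is true in (1) when $A$ is $\sigma$-unital.
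\end{thm}

\begin{proof}
A summable, respectively bounded, tracial loop gives a non gauge-invariant tracial weight, respectively state, by Proposition \ref{proploop}.

Conversely, let $\psi$ be a non gauge-invariant tracial weight with restriction $\tau$. By Corollary \ref{corunique} we have $z_n\neq0$ for some $n$. By Lemma \ref{lemident}, $u_n$ defines a tracial loop based at $\tau_{z_n}$. It is summable by \eqref{eqsub}, and it is bounded if $\psi$ is.

For the final claims, use \eqref{eqformula} to choose $b\in\Ped(\cO)$, homogeneous of non-zero degree, with $\psi(b)\neq0$. If $\psi$ is bounded, let $\ell$ be the norm. If $A$ is $\sigma$-unital, choose a countable approximate unit $(a_j)$ in $\Ped(A)_+$ and put $h=\sum_j\varepsilon_ja_j$, with $\varepsilon_j>0$ so small that the sum converges and $\psi(h)<\infty$. Then $h$ is full in $\cO$, and we let $\ell$ be evaluation at $h$. Lemma \ref{lemcap}(2) gives an extremal tracial weight $\psi'$ with $\ell(\psi')<\infty$ and $\psi'(b)\neq0$. It is not gauge-invariant, so by Theorem \ref{thmextremal} it comes from a primitive summable tracial loop. In the first case this loop is bounded, by Proposition \ref{proploop}.
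\end{proof}

We turn to the general form of Schafhauser's conjecture. Recall that our traces need not be densely defined.

\begin{thm}\label{thmtypeI}
Let $X$ be a C$^*$-correspondence over a type I C$^*$-algebra $A$. Then all traces on $\cO$ are gauge-invariant if and only if all closed ideals of $\cO$ are gauge-invariant. In particular, if $\cO$ is simple, then every tracial weight on $\cO$ is gauge-invariant and is determined by its restriction to $A$.
\end{thm}

\begin{proof}
A closed ideal $I$ defines a trace which is $0$ on $I_+$ and $\infty$ elsewhere. This proves one implication.

Assume that all closed ideals are gauge-invariant, and suppose that some trace $\psi$ is not. Let $I$ be the closure of the ideal $\{b:\psi(b^*b)<\infty\}$. Then $\psi=\infty$ on $\cO_+\setminus I$, and $I$ is gauge-invariant. So $\psi|_I$ is a tracial weight which is not gauge-invariant.

Since $\psi$ may be infinite on all non-zero elements of $A_+$, we enlarge the coefficient algebra. Let $A_m$ be the norm closed span of the sets $X^k(X^k)^*$ with $k\leq m$. These are increasing C$^*$-algebras, and their union is dense in the fixed point algebra $\cO^\gamma$. The norm closed span of $X^m(X^m)^*$ is an ideal of $A_m$. It is an image of $\mathbb K(X^m)$, and hence of type I. The quotient of $A_m$ by it is a quotient of $A_{m-1}$. By induction every $A_m$ is of type I.

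As $I$ is gauge-invariant, $I\cap\cO^\gamma$ contains an approximate unit for $I$. Also $I\cap\cO^\gamma$ is the norm closure of $\bigcup_m(I\cap A_m)$. So $I$ has a net of positive contractions acting as an approximate unit, each of the form $a=(h-\varepsilon)_+$ with $\varepsilon>0$ and $h\in\Ped(I\cap A_m)_+$ for some $m$. Here $\psi(h)<\infty$, and $\gamma$ fixes $a$. For one such $a$ the bounded functional $\psi(a\cdot a)$ on $\cO$ is not gauge-invariant. Hence there are $k>l$, $\xi\in X^k$ and $\eta\in X^l$ with
$$
\psi(b)\neq0,\qquad\text{where } b:=a\xi\eta^*a .
$$
We may assume that $m\geq l$.

Let $D$ be the closed ideal of $\cO$ generated by $h$. Then $\psi|_D$ is a tracial weight and $b\in\Ped(D)$. Lemma \ref{lemcap}(2) gives an extremal tracial weight on $D$ which is finite at $h$ and non-zero at $b$. Its GNS representation extends to a representation $\pi$ of $\cO$. This generates a factor $N$, with a faithful normal semifinite trace such that
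$$
\Tr(\pi(a))<\infty\qquad\text{and}\qquad\Tr(\pi(b))\neq0 .
$$

Let $X'$ be the norm closed span of $XA_m$. Then $X'^*X'\subseteq A_m$ and $A_mX'\subseteq X'$, so $X'$ is a correspondence over $A_m$. Since $X\subseteq X'$, the representation of $X'$ given by $\pi$ generates $N$. We apply Section \ref{seccyclic} to this representation, so that $M=\pi(A_m)''$ is of type I. As $m\geq l$ we have $\pi(\xi\eta^*)\in\cX_{k-l}$, and
$$
0\neq\Tr(\pi(b))=\Tr\big(\pi(a^2)c_{k-l}^*\pi(\xi\eta^*)\big).
$$
Thus $c_{k-l}\neq0$, and $e\neq0$ by Proposition \ref{propfourier}. By Proposition \ref{propfactor} the factor $N$ is of type I.

We may therefore assume that $\pi$ is irreducible and that $\Tr$ is the usual trace. Since $\pi(a)$ is a non-zero trace class operator, $\pi(\cO)$ contains the compact operators, and they form its smallest non-zero closed ideal. By assumption $\ker\pi$ is gauge-invariant. So each $\gamma_\lambda$ induces an automorphism of $\pi(\cO)$, which restricts to the compact operators and hence preserves $\Tr$. This gives $\Tr(\pi(b))=\lambda^{k-l}\Tr(\pi(b))$ for all $\lambda\in\T$, a contradiction.

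The last assertion of the theorem follows from \eqref{eqformula}.
\end{proof}

Theorem \ref{thmtypeI} applies to every correspondence over a commutative algebra, and so to topological quivers and to twisted topological graphs. Let us spell out the results for a topological graph $E=(E^0,E^1,r,s)$, for which $A=C_0(E^0)$ and $C^*(E)=\cO_X$; see \cite{K1}.

We use the notation of \cite{C}. Thus $UE^kv$ is the set of paths of length $k$ with source $v$ and range in $U$. A loop is a path $\alpha$ of positive length with $r(\alpha)=s(\alpha)$, and $E_\alpha^*$ is the set of finite paths with source $s(\alpha)$ that are not of the form $\beta\alpha$. The loop is \emph{summable} if it is not a proper power and $UE_\alpha^*$ is finite for every relatively compact open $U\subseteq E^0$. About freeness we only need Katsura's theorem that $E$ is free if and only if all closed ideals of $C^*(E)$ are gauge-invariant \cite[Section 7]{K3}.

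\begin{cor}\label{corgraph}
Let $E$ be an arbitrary topological graph.
\begin{enumerate}
\item $E$ is free if and only if every trace on $C^*(E)$ is gauge-invariant.
\item $C^*(E)$ has a non gauge-invariant tracial weight if and only if, for some $n\geq1$, there is a non-zero Radon measure $\nu$ on a compact set of loops in $E^n$ with
$$
\sup_k\int|UE^ks(\alpha)|\,\mathrm d\nu(\alpha)<\infty\quad\text{for all relatively compact open }U\subseteq E^0 .
$$
\item If $E^0$ is $\sigma$-compact, the conditions in (2) hold if and only if $E$ has a summable loop.
\item $C^*(E)$ has a non gauge-invariant tracial state if and only if $E$ has a summable loop $\alpha$ with $|E_\alpha^*|<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{thmtypeI} combined with Katsura's theorem.

The tracial weights on $C_0(E^0)$ are the Radon measures $\mu$. We have $H_k(\mu)=L^2(E^k,s^*\mu)$, where $s^*\mu$ is the pull-back of $\mu$ by the local homeomorphism $s:E^k\to E^0$. A function $f$ acts on the left by $f\circ r$ and on the right by $f\circ s$. If $g\in C_c(E^k)_+$ is supported in an open set on which $s$ is injective, then multiplication by $g$ is the creation operator of $g^{1/2}$ times its adjoint, so it has trace $\int g\,\mathrm ds^*\mu$. By partitions of unity and normality,
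$$
T_k\mu(f)=\int_{E^0}\sum_{\beta\in E^kv}f(r(\beta))\,\mathrm d\mu(v),\qquad f\in C_c(E^0)_+ .
$$

Given $\nu$ as in (2), we may restrict it to a compact set $L$ of positive measure such that $s$ is injective on a neighbourhood of $L$. Then $\mu=s_*\nu$ and $Vf=1_L\cdot(f\circ s)$ form a summable tracial loop.

Conversely, let $(\mu,V)$ be a summable tracial loop of length $n$, and let $\omega\neq0$ be in the range of $V$. Then $(f\circ r-f\circ s)\omega=0$ for all $f\in C_0(E^0)$. So the finite Radon measure $|\omega|^2s^*\mu$ vanishes on the open set $\{r\neq s\}$. Hence there is a compact set $L$ of loops, with $s$ injective near $L$, such that $s^*\mu(L)>0$. The measure $\nu=s^*\mu|_L$ satisfies $s_*\nu\leq\mu$, so it has the required property. Now (2) follows from Theorem \ref{thmmain}.

The extremal Radon measures are the multiples of the point masses $\delta_v$, and $H_k(\delta_v)=\ell^2(E^kv)$. There is a tracial loop of length $n$ based at $\delta_v$ exactly when there is a loop of length $n$ at $v$. Let $\alpha$ be such a loop. Every path with source $v$ is uniquely of the form $\beta\alpha^j$ with $\beta\in E_\alpha^*$ and $j\geq0$. Therefore
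$$
\sup_k|UE^kv|\leq|UE_\alpha^*|\leq n\sup_k|UE^kv|,\qquad U\subseteq E^0 .
$$
A shortest loop at $v$ is not a proper power, so (3) and (4) follow from the last part of Theorem \ref{thmmain}.
\end{proof}

We end with two examples. The first shows that $\sigma$-compactness cannot be omitted from Corollary \ref{corgraph}(3), nor $\sigma$-unitality from the last statement of Theorem \ref{thmmain}.

\begin{example}\label{exgraph}
Let $E^0$ be the disjoint union of $[0,1]$ and a discrete set $\{w_x:x\in[0,1]\}$. Let $E^1$ be the disjoint union of a copy of $[0,1]$ and of the sets
$$
U_{x,j}=\{y\in[0,1]:|y-x|<2^{-j}\},\qquad x\in[0,1],\ j\geq1 .
$$
On each piece let $s$ be the inclusion into $[0,1]\subseteq E^0$. Let $r=s$ on the first piece, and let $r=w_x$ on $U_{x,j}$.

Every loop is based at some $x\in[0,1]$, and there are infinitely many edges with source $x$ and range $w_x$. So no loop is summable, and by Theorem \ref{thmextremal} every extremal tracial weight on $C^*(E)$ is gauge-invariant. However, for $k\geq1$ and $x\in[0,1]$ we have
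$$
\int_0^1\big|[0,1]E^ky\big|\,\mathrm dy=1,\qquad\int_0^1|w_xE^ky|\,\mathrm dy\leq\sum_{j\geq1}2^{1-j}=2 .
$$
Lebesgue measure on the loops of length one therefore satisfies Corollary \ref{corgraph}(2), and $C^*(E)$ has a non gauge-invariant tracial weight.
\end{example}

The second example is of a well known kind; compare \cite{Th,U}. It shows that the type I hypothesis cannot be dropped from Theorem \ref{thmtypeI}.

\begin{example}
Let $A=\bigotimes_{j\geq1}M_{2^j}(\C)$ with its tracial state $\rho$, and let $\lambda\in\T$ have infinite order. Put $d_j=\mathrm{diag}(\lambda,1,\dots,1)\in M_{2^j}(\C)$ and $\theta=\bigotimes_j\mathrm{Ad}\,d_j$. The matrix units $e_{12}$ of the tensor factors form a central sequence on which $\theta^k$ acts as multiplication by $\lambda^k$. So $\theta^k$ is outer for $k\neq0$, and $A\rtimes_\theta\mathbb Z$ is simple by \cite{Ki}.

On the other hand $\sum_j\|d_j-1\|_2<\infty$, so $\bigotimes_jd_j$ converges to a unitary in $M_\rho$ which implements $\theta$. For the correspondence defined by $\theta$ we get $H_1(\rho)\cong H_0(\rho)$ and $T_k\rho=\rho$ for all $k$. This is a bounded tracial loop, so the simple algebra $A\rtimes_\theta\mathbb Z$ has a tracial state which is not gauge-invariant.
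\end{example}

\end{document}
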